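\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\nabla}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bd}{\bar d}
\newcommand{\bF}{\bar F}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\def\<{\langle} \def\>{\rangle}

\begin{document}
\title[Dirac asymptotics and monopole cascades]{Dirac asymptotics and monopole cascades at isolated singularities of 3-dimensional Yang-Mills-Higgs fields}
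\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isolated singularities of 3-dimensional Yang-Mills-Higgs fields with compact fiber and compact structure group, without any smallness assumption. Suppose that the Higgs energy and the scale-invariant $L^p$ norm of the curvature, for a single $p>0$, stay bounded on some sequence of annuli shrinking to the singular point. We prove that the connection then converges to a unique Dirac monopole, at an almost optimal rate, and we determine when the singularity is removable. We also show that boundedness cannot be replaced by any growth condition. For every nonabelian group there are Yang-Mills connections for which $|x|^2|F_A|$ is unbounded but grows as slowly as one likes. They pass through an infinite cascade of Dirac monopoles of increasing charge.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Yang-Mills-Higgs equations and background}
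Fix a compact connected Lie group $G$ with an invariant inner product on its Lie algebra $\g$, a closed Riemannian manifold $N$ on which $G$ acts by isometries, and a smooth invariant function $V$ on $N$. Consider a principal $G$-bundle over a domain in $\R^3$, a connection $A$ on it, and a section $u$ of the associated bundle with fiber $N$. The pair $(A,u)$ is a \emph{Yang-Mills-Higgs (YMH) field} if it is critical for
\[\mathscr{E}(A,u)=\int\big(|F_A|^2+|\n_Au|^2+2V(u)\big)dx,\]
that is, if
\begin{equation}\label{ymh}
D_A^*F_A=-u^*\n_Au,\qquad \n_A^*\n_Au=-\n V(u).
\end{equation}
Here $u^*$ is the adjoint of the infinitesimal action of $\g$ at $u$, so that $|D_A^*F_A|\le C|\n_Au|$. When $N$ is a point, \eqref{ymh} is the Yang-Mills (YM) equation.

Uhlenbeck \cite{U1} proved that point singularities of 4-dimensional YM fields of finite energy are removable. In dimension three, Sibner \cite{S} and Sibner and Sibner \cite{SS} obtained removability theorems for YM and coupled fields with $F_A\in L^{3/2}$, and Liao \cite{L} treated harmonic maps of small energy. Chen and Song \cite{CS} handled curved fibers. They showed that a solution of \eqref{ymh} on the punctured ball $B_1^*=B_1\setminus\{0\}\subset\R^3$ extends smoothly if
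\begin{equation}\label{morrey}
\sup_{B_\rho(y)\subset B_{R}}\frac1\rho\int_{B_\rho(y)}\big(|\n_Au|^2+|F_A|\big)dx\le\ep_0^2
\end{equation}
for some $R\le1$ and a small constant $\ep_0$. Chen \cite{C} extended this to higher dimensions.

All these hypotheses force the field to be small near the puncture. They say nothing about the singularities which cannot be removed. The basic examples are the Dirac monopoles. Call $\xi\in\g$ a \emph{charge} if $\exp(2\pi\xi)=1$. In spherical coordinates, the Dirac monopole of charge $\xi$ is the YM connection
\[A_\xi=\tfrac12(1-\cos\theta)\,\xi\,d\varphi,\qquad |F_{A_\xi}|=\frac{|\xi|}{2|x|^2}.\]
For the first order Bogomolny equation, Mochizuki and Yoshino \cite{MY} proved that a singularity is of Dirac type if and only if the Higgs field is $O(|x|^{-1})$. We know of no corresponding result for the second order equations, even for pure YM fields with $|F_A|\le C|x|^{-2}$. In this paper we find out exactly how fast the curvature may grow before a singularity can fail to be of Dirac type.

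\subsection{Isolated singularities without smallness}
Let $\Omega_r=B_r\setminus B_{r/2}$ and $t=-\log|x|$. The bundle over $B_1^*$ need not be trivial. In a radial gauge, a connection on $B_1^*$ is a path $A(t)$ of connections on $\Sp$. Our first main result is the following.

\begin{thm}\label{thm-dirac}
Let $(A,u)$ be a smooth YMH field on $B_1^*\subset\R^3$. Suppose that for some $p>0$
\begin{equation}\label{hyp}
\liminf_{r\to0}\int_{\Omega_r}\big(r^{2p-3}|F_A|^p+|\n_Au|^2\big)dx<\infty.
\end{equation}
Then the following hold.
\begin{itemize}
\item[$(1)$] There are a charge $\xi$, unique up to conjugation, and a radial gauge such that, for every $\sigma<\frac12$ and $r=e^{-t}\to0$,
\begin{equation}\label{rate}
\|A(t)-A_\xi\|_{W^{1,2}(\Sp)}=O(r^\sigma),\qquad r\int_{\Omega_r}|F_A-F_{A_\xi}|^2dx=O(r^{2\sigma}).
\end{equation}
\item[$(2)$] The Higgs density $\Theta=\lim_{r\to0}\frac1r\int_{B_r}|\n_Au|^2dx$ exists and is finite.
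\end{itemize}
\end{thm}

The gauge in (1) differs from a smooth radial gauge by a transformation of class $W^{2,2}(\Sp)$ which is independent of $t$. Note that \eqref{hyp} concerns only one sequence of annuli, that the bound may be large, and that $p$ may lie far below the critical exponent $3/2$. Taking $p=1$, we obtain a statement with no hypothesis at all.

\begin{cor}\label{cor-density}
For every smooth YMH field on $B_1^*$, the limit
\[\lim_{r\to0}\frac1r\int_{B_r}\big(|\n_Au|^2+|F_A|\big)dx\]
exists in $[0,\infty]$. If it is finite, then \eqref{rate} holds and the limit equals $\Theta+2\pi|\xi|$.
\end{cor}

The next theorem describes how the monopole acts on the Higgs field.

\begin{thm}\label{thm-higgs}
For each charge $\xi$ there is an $\ep_\xi>0$ with the following property. If $\Theta<\ep_\xi$ in Theorem \ref{thm-dirac}, then
\[|x||\n_Au|=O(|x|^\gamma)\quad\text{for every }\gamma<\tfrac{\sqrt3-1}{2},\]
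and $u(t)$ converges uniformly to an $A_\xi$-parallel section, that is, to a point of $N$ fixed by $\exp(\R\xi)$. The singularity is removable if and only if $\xi=0$ and $\Theta<\ep_\xi$.
\end{thm}

If $G$ is abelian, B\^ocher's theorem shows that a YM field with $|F_A|=o(|x|^{-3})$ is the sum of a Dirac monopole and a smooth field. One might therefore expect Theorem \ref{thm-dirac} to tolerate some growth in \eqref{hyp}. Our second main result shows that it tolerates none. Normalize the inner product on $\mathfrak{su}(2)$ by $|\mathrm{diag}(i,-i)|=1$. The $SU(2)$ Dirac monopoles then have $|x|^2|F|=k/2$, with $k=0,1,2,\dots$.

\begin{thm}\label{thm-cascade}
Given $\delta_k>0$ for $k\ge1$, there are constants $L_k$ and $C_k$ with the following property. For every real sequence $(t_k)$ with $t_{k+1}-t_k\ge L_k+L_{k+1}$, there is a smooth $SU(2)$ YM connection $A$ on $\R^3\setminus\{0\}$ such that, for all $k\geq1$,
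\begin{itemize}
\item[$(1)$] $|x|^2|F_A|\le C_k$ where $t\le t_k$;
\item[$(2)$] $\big||x|^2|F_A|-k/2\big|\le\delta_k$ where $t_k+L_k\le t\le t_{k+1}-L_{k+1}$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor-slow}
Let $G$ be nonabelian, and let $\omega(r)\to\infty$ as $r\to0$. There is a smooth YM connection on $\R^3\setminus\{0\}$ which satisfies $|F_A|\le\omega(|x|)|x|^{-2}$ near the origin and is not asymptotic to any Dirac monopole.
\end{cor}

\begin{rem}
(a) The exponent $\frac12$ in Theorem \ref{thm-dirac} cannot be raised. Spherically symmetric $SU(2)$ YM fields solve $\ddot w+\dot w=w^3-w$, where $w=0$ is the monopole with $k=1$. Small solutions behave like $e^{-t/2}\cos(\frac{\sqrt3}2t+c)$.

(b) The proof of Theorem \ref{thm-dirac} uses compactness of $N$ only to bound $u$. So it also covers vector-valued Higgs fields with $V=\lambda(1-|u|^2)^2$, $\lambda>0$, and there the term $|\n_Au|^2$ can be dropped from \eqref{hyp}. Indeed $\Delta|u|\ge c|u|^3-C$, so $u$ is bounded near the origin by \cite{BV}, and then its energy is finite by a cutoff argument.

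(c) We do not classify the Higgs field when $\Theta$ is large. That problem contains the theory of singularities of harmonic maps, where bubbling occurs; see \cite{HLP,JLY}.
\end{rem}

We now describe the proofs. The main difficulty in Theorem \ref{thm-dirac} is to pass from $L^p$ to $L^2$ bounds, since no $\ep$-regularity theorem applies. We use the stress tensor $S$ of the connection. By Pohozaev's identity, the energy outside a sphere is balanced by a \emph{negative} radial stress on that sphere. In Section \ref{s:stress} we prove that negative stress cannot be carried by a set of very small volume. This is a quantitative form, for our cone of tensors, of the vanishing mass phenomenon studied by Gennaioli and Rindler \cite{GR}. Its elliptic step goes back to De Philippis and Rindler \cite{DR}. The energy need not be doubling, so the negative stress may be only a small fraction $\eta$ of the total, and the dependence on $\eta$ is decisive. A density increment argument in affinely normalized coordinates loses only a factor $\exp(-C|\log\eta|^4)$, which is enough. Once the energy is bounded, we work on the cylinder in the spirit of Simon \cite{Si} and use a gap in the spectrum of Dirac monopoles.

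For Theorem \ref{thm-cascade} we solve a boundary value problem on a long cylinder, with boundary data ranging over a $4n$-dimensional Bott-Samelson cycle \cite{BS}. A cup product argument, like those of Hofer \cite{H} and Floer \cite{F} in symplectic topology, gives a solution which is far from every Dirac monopole at $n$ prescribed times. Near each of these times a monotone quantity must climb from one critical level to a higher one. Only $n+1$ levels are available, so it climbs them one by one. Topological methods for other elliptic equations on cylinders can be found in \cite{BBV}.

\medskip
Section \ref{s:pre} collects the basic identities, and Section \ref{s:stress} contains the inequality for stress tensors. We prove Theorem \ref{thm-dirac} in Section \ref{s:conn}, Theorem \ref{thm-higgs} in Section \ref{s:higgs}, and Theorem \ref{thm-cascade} in Section \ref{s:cascade}.

\section{Preliminaries}\label{s:pre}
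\subsection{Stress tensors}
Let $\lambda_1\le\lambda_2\le\lambda_3$ denote the eigenvalues of a symmetric $3\times3$ matrix, and let $\cC$ be the convex cone $\{\lambda_1+\lambda_2\ge0\}$. Every $S\in\cC$ has $|\lambda_i|\le\tr S$.

For a bundle-valued 1-form $\omega$ on $\R^3$, the tensor $S=\frac12|\omega|^2I-\<\omega\otimes\omega\>$ takes values in $\cC$ and satisfies
\[\tr S=\tfrac12|\omega|^2,\qquad \dv S(X)=\<D^*\omega,\omega(X)\>+\<\omega,\iota_XD\omega\>.\]
Let $S_F$ and $S_u$ be the tensors obtained from $\omega=*F_A$ and $\omega=\n_Au$. The Bianchi identity, the formula $D_A\n_Au=F_A\cdot u$ and \eqref{ymh} give
\begin{equation}\label{div}
|\dv S_F(X)|\le|D_A^*F_A||\iota_XF_A|,\qquad |\dv S_u(X)|\le C(|\iota_XF_A|+|X|)|\n_Au|.
\end{equation}
With $\nu$ the outer unit normal of a sphere, Pohozaev's identity reads
\begin{equation}\label{poh}
\int_{B_R\setminus B_r}\big(\tr S+\dv S(x)\big)dx=R\int_{\p B_R}S(\nu,\nu)-r\int_{\p B_r}S(\nu,\nu).
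\end{equation}
In particular, if $(A,u)$ is smooth on $\overline{B_\rho(y)}$, then $\vartheta(y,\rho)=\frac1\rho\int_{B_\rho(y)}|\n_Au|^2$ satisfies
\begin{equation}\label{mono}
\p_\rho\vartheta=\frac2\rho\int_{\p B_\rho(y)}|\n_Au(\nu)|^2+\frac2{\rho^2}\int_{B_\rho(y)}\dv S_u(x-y)\,dx.
\end{equation}

\subsection{Equations on the cylinder}
Work in a radial gauge, with the product metric on $\R\times\Sp$. Let $\bd$, $\bn$ and $\bF$ be the exterior derivative, covariant derivative and curvature of $A(t)$ on $\Sp$. A dot denotes $\p_t$, and $\|\cdot\|$ is the norm of $L^2(\Sp)$. Put $E=\dot A$. Then
\[|E|=|x|^2|\iota_\nu F_A|,\qquad |E|^2+|\bF|^2=|x|^4|F_A|^2,\]
and the first equation of \eqref{ymh} becomes
\begin{equation}\label{cyl}
\dot E+E=\bd^*\bF+J_1,\qquad \bd^*E=J_0,
\end{equation}
where $J=(J_0,J_1)$ has norm $|J|=|x|^3|D_A^*F_A|$. Hence
\begin{equation}\label{ham}
H=\tfrac12\|\bF\|^2-\tfrac12\|E\|^2\quad\text{satisfies}\quad \dot H=\|E\|^2-\<J_1,E\>.
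\end{equation}
We recall from \cite{BL} that, on $\g$-valued 1-forms on $\Sp$,
\begin{equation}\label{weitz}
\p_t(\bd^*\bF)=\bd^*\bd E+\cR E,\qquad \bd^*\bd+\bd\bd^*=\bn^*\bn+1+\cR,
\end{equation}
where $(\cR E)_j=\sum_i[\bF_{ij},E_i]$. Differentiating \eqref{cyl}, we get
\begin{equation}\label{lin}
\ddot E+\dot E-\cH E=\dot J_1-\bd J_0,\qquad \cH=\bn^*\bn+1+2\cR.
\end{equation}

\begin{lem}\label{lem-path}
Suppose that $\int_I(\|E\|+\|\bn E\|)dt\le\kappa$ on an interval $I$, and define $W^{1,2}(\Sp)$ using $A(t_0)$ for some $t_0\in I$. Then $\|E\|_{W^{1,2}(\Sp)}\le C(1+\kappa)(\|E\|+\|\bn E\|)$ on $I$.
\end{lem}
\begin{proof}
The Kato and Sobolev inequalities give $\|E\|_{L^4}\le C(\|E\|+\|\bn E\|)$. So $\|A(t)-A(t_0)\|_{L^4}\le C\kappa$, and the claim follows from H\"older's inequality.
\end{proof}

\subsection{Dirac monopoles}
The solutions of \eqref{cyl} with $E=J=0$ are the YM connections on $\Sp$. Up to gauge, these are exactly the $A_\xi$ \cite{AB}. We write $\n_\xi$ and $\cH_\xi$ for the operators $\bn$ and $\cH$ of $A_\xi$. The following computation is classical \cite{WY,BN}.

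\begin{lem}\label{lem-spec}
On any associated vector bundle, the spectrum of $\n_\xi^*\n_\xi$ lies in $\{0\}\cup[\frac12,\infty)$. The spectrum of $\cH_\xi$ lies in $(-\infty,-1]\cup[\frac12,\infty)$.
\end{lem}
\begin{proof}
After complexification, the bundle splits into line bundles of constant curvature. On such a bundle of degree $q$, the eigenvalues of $\n^*\n$ are $j(j+1)-q^2/4$ with $j=\frac{|q|}2,\frac{|q|}2+1,\dots$. This proves the first claim.

For the second we may assume $q\ge0$. The 1-forms with values in a summand of degree $q$ split into line bundles of degrees $q\mp2$, on which $\cR=\mp q/2$. So $\cH_\xi$ has eigenvalues $j(j+1)-q^2/4$ with $j\in\frac q2+\mathbb Z$ and $j\ge|\frac q2-1|$. If $q\ge2$ and $j=\frac q2-1$, this equals $-q/2$. In all other cases it is at least $\frac12$.
\end{proof}

We will turn these spectral gaps into decay rates by the following device.

\begin{lem}\label{lem-pick}
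Let $m\ge0$ be continuous on $[t_0,\infty)$ with $m(t)\to0$, and let $\sigma>0$. If $e^{\sigma t}m(t)$ is unbounded, then there are $t_i\to\infty$ such that
\[e^{\sigma t_i}m(t_i)\to\infty,\qquad m(t_i+s)\le\max(1,e^{-\sigma s})\,m(t_i)\quad\text{whenever }t_i+s\ge t_0.\]
\end{lem}
\begin{proof}
Let $t_i$ maximize $e^{\sigma\min(t,i)}m(t)$.
\end{proof}

\subsection{Compactness and $\ep$-regularity}
We use Uhlenbeck's compactness theorem \cite{U2,W} in the following form. The exponent $2$ is subcritical in dimension three, so no smallness is needed.

\begin{lem}\label{lem-cpt}
Let $A_i$ be connections on $I_i\times\Sp$, where the intervals $I_i$ exhaust an open interval $I$. Suppose that their curvatures are bounded in $L^2_{loc}$ and that $J_i\to0$ in $L^2_{loc}$. Then, after gauge transformations, a subsequence converges weakly in $W^{1,2}_{loc}$ to a smooth solution of \eqref{cyl} with $J=0$. If all $J_i=0$, the convergence is smooth.
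\end{lem}

We also need the following results of Chen and Song \cite[Lemmas 2.1, 2.2 and Theorem 1.3]{CS}.

\begin{lem}\label{lem-cs}
There are $\ep_0,C>0$ such that the following hold for YMH fields, with $f=|\n_Au|^2+|F_A|$ and $R\le1$.
\begin{itemize}
\item[$(1)$] $\Delta|\n_Au|^2\ge-C(1+f)|\n_Au|^2$ and $\Delta f\ge-C(1+f)f$.
\item[$(2)$] If the field is smooth on $B_R$ and satisfies \eqref{morrey}, then $R^2f\le C$ on $B_{R/2}$.
\item[$(3)$] If it is smooth on a trivial bundle over $B_1^*$ and satisfies \eqref{morrey}, then the singularity is removable.
\end{itemize}
\end{lem}

\section{A non-concentration inequality for stress tensors}\label{s:stress}
This section involves no gauge theory, and all its constants are absolute. We prove the following.

\begin{thm}\label{thm-stress}
There are $\eta_0,C>0$ with the following property. Let $S$ be a $C^1$ field with values in $\cC$ and compact support in a ball of radius $r$, and let $m=\int\tr S>0$. Suppose that, for some $0<\eta<\eta_0$,
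\[\lambda_1\Big(\int S\Big)\le-\eta m,\qquad r\int|\dv S|\le\frac m\eta.\]
Then for all $0<q<1$
\[\int(\tr S)^q\ge\exp(-C|\log\eta|^4)\,m^qr^{3-3q}.\]
\end{thm}

\subsection{A convex function on the cone}
If $P\in\cC$ is not positive semidefinite, its eigenvalues are $-a,b,c$ with $0<a\le b\le c$. We then define
\[\Psi(P)=\frac{a^3}{bc},\qquad |X|_P=\big|\hat P^{-1/2}X\hat P^{-1/2}\big|,\quad\text{where }\hat P=\sqrt{P^2}.\]
Here $|\cdot|$ is the Hilbert-Schmidt norm. We set $\Psi=0$ on positive semidefinite matrices. Since $\Psi(P)\le a$, the function $\Psi$ is continuous on $\cC$ and $\Psi(P)\le\tr P$. It is homogeneous of degree one.

\begin{lem}\label{lem-convex}
There is a $c_0>0$ such that, if $P,P'\in\cC$ have trace one and $\Psi(P)>0$, then
\[\Psi(P')\ge\Psi(P)+D\Psi(P)(P'-P)+c_0\Psi(P)\frac{|P'-P|_P^2}{1+|P'-P|_P}.\]
\end{lem}
\begin{proof}
Near $P$ the function $\Psi=\lambda_1^4/|\det|$ is smooth. Diagonalize $P$, let $X$ be symmetric, and put $(x,y,z)=(X_{11}/\lambda_1,X_{22}/\lambda_2,X_{33}/\lambda_3)$. Write $\Psi_i=\p\Psi/\p\lambda_i$. The formula for the Hessian of a function of the eigenvalues gives
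\[D^2\Psi(X,X)=\Psi\cdot\big[(y+z-2x)^2+(y-x)^2+(z-x)^2\big]+\sum_{i\ne j}\frac{\Psi_i-\Psi_j}{\lambda_i-\lambda_j}X_{ij}^2.\]
Since $a\le b$, we have
\[\frac{\Psi_2-\Psi_1}{\lambda_2-\lambda_1}=\frac{\Psi}{ab}\cdot\frac{3b-a}{a+b}\ge\frac\Psi{ab},\qquad\frac{\Psi_3-\Psi_2}{\lambda_3-\lambda_2}=\frac\Psi{bc}.\]
The pair $(1,3)$ is treated like $(1,2)$. Hence $D^2\Psi(X,X)\ge\Psi(P)|X-xP|_P^2$. On any segment in $\cC$, the function $\Psi$ is thus continuous, nonnegative and convex where it is positive. So it is convex on $\cC$.

If $\tr X=0$, then $|x|=|\tr(X-xP)|\le\sqrt3|X-xP|_P$. As $|P|_P=\sqrt3$, we get
\begin{equation}\label{hess}
D^2\Psi(P)(X,X)\ge\tfrac1{16}\Psi(P)|X|_P^2.
\end{equation}

Next suppose that $|P'-P|_P\le\frac14$. We claim that $\Psi(P')$ and $|\cdot|_{P'}$ are comparable to $\Psi(P)$ and $|\cdot|_P$. We have $-\frac14\hat P\le P'-P\le\frac14\hat P$, so the eigenvalues satisfy $\lambda_i'/\lambda_i\in[\frac34,\frac54]$. This settles the claim for $\Psi$. Let $v_i$ and $v_i'$ be orthonormal eigenvectors, and put $\rho_i=\<\hat Pv_i',v_i'\>$. Then
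\[|\lambda_i'-\lambda_j||\<v_i',v_j\>|=|\<v_i',(P'-P)v_j\>|\le\tfrac14\sqrt{\rho_i|\lambda_j|}.\]
At most two indices $j$ have $|\lambda_j|\ge4|\lambda_i|$, and for these it follows that $|\lambda_j|\<v_i',v_j\>^2\le\rho_i/4$. Summing over all $j$ gives $\rho_i\le4|\lambda_i|+\rho_i/2$. Therefore $\hat P\le C\hat P'$. The determinants are comparable, so also $\hat P'\le C\hat P$. This proves the claim.

Now restrict $\Psi$ to the segment from $P$ to an arbitrary $P'$. Use \eqref{hess} and the claim up to $|\cdot|_P$-distance $\frac14$ from $P$, and convexity beyond.
\end{proof}

\subsection{Proof of Theorem \ref{thm-stress}}
Put $\ell=|\log\eta|$. Say that $S$ has \emph{level} $\phi$ if it is a nonzero $C^1$ field with values in $\cC$, compactly supported in some ball of radius $r$, and
\[\Psi\Big(\int S\Big)\ge\phi m,\qquad r\int|\dv S|\le\eta^{-4}m,\qquad\text{where }m=\int\tr S.\]
Let $Q(\phi)$ be the largest number in $[0,1]$ such that $\int(\tr S)^q\ge Q(\phi)m^qr^{3-3q}$ for all such $S$ and $r$. Then $Q(\phi)=1$ for $\phi>1$, and the field in the theorem has level $\eta^3$. So it suffices to prove that
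\begin{equation}\label{incr}
Q(\phi)\ge\eta^CQ\big((1+c_1\ell^{-2})\phi\big)\qquad\text{for }\phi\ge\eta^3,
\end{equation}
for some $c_1>0$, and to iterate this $C\ell^3$ times.

Let $S$ have level $\phi\ge\eta^3$, normalized so that $m=r=1$. Put $\tau=\tr S$ and $P=\int S$. The eigenvalues of $\hat P$ lie in $[\eta^3,1]$.

\medskip
\noindent\emph{Step 1: Decomposition.}
Let $\Lambda=\eta^{-n}$, where $n\ge12$ is an absolute constant chosen in Step 2. Let $O$ be the set where the Hardy-Littlewood maximal function of $\tau$ exceeds $\Lambda$. Take a Whitney covering of $O$ by balls $B^j$ of radii $r_j$ with bounded overlap, and a subordinate partition of unity $\chi_j$, $j\ge1$ \cite{St}. Then $\tau\le\Lambda$ outside $O$, and
\[|\n\chi_j|\le\frac C{r_j},\qquad\int_{B^j}\tau\le C\Lambda r_j^3,\qquad\sum r_j^3\le\frac C\Lambda.\]
Put $S_0=1_{\R^3\setminus O}S$ and $S_j=\chi_jS$. For $j\ge0$ let $m_j=\int\tr S_j$ and $P_j=m_j^{-1}\int S_j$, omitting the indices with $m_j=0$. Thus $\sum m_j=1$ and $\sum m_jP_j=P$.

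If $m_0\ge\eta^4$, then $\int\tau^q\ge\eta^4/\Lambda$, which is enough for \eqref{incr}. So assume that $m_0<\eta^4$.

\medskip
\noindent\emph{Step 2: The matrices $P_j$ cannot all be close to $P$.}
We claim that
\begin{equation}\label{spread}
D:=\sum_{j\ge1}m_j|P_j-P|_P\ge\frac c\ell.
\end{equation}
Let $\psi_j=1_{B^j}/|B^j|$, and write $S=fP+X+\sum_{j\ge1}b_j$, where
\[f=\sum_{j\ge1}m_j\psi_j,\qquad X=S_0+\sum_{j\ge1}m_j\psi_j(P_j-P),\qquad b_j=S_j-m_j\psi_jP_j.\]
Let $\cT$ be the Fourier multiplier, from matrix fields to functions, with symbol
\[Y\mapsto\frac{\<Y\zeta,P^{-1}\hat P\zeta\>}{\<\hat P\zeta,\zeta\>}.\]
Then $\cT(fP)=f$, so $f=\cT S-\cT X-\sum\cT b_j$ in $L^2$. Let $U$ be the union of the balls $B^j$, each dilated by the factor $\Lambda^{1/6}$. Then $|U|\le C\Lambda^{-1/2}\le1$ and $\int_Uf=1-m_0\ge\frac34$. We estimate the integrals of the three terms over $U$. In the first two estimates the constants do not depend on $n$.

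First, $|\cT S|\le\eta^{-C}|x|^{-2}*|\dv S|$. Hence
\[\int_U|\cT S|\le\eta^{-C}|U|^{1/3}\le\eta^{-C}\Lambda^{-1/6}.\]

Second, $b_j$ is bounded, is supported in $B^j$ and has mean zero. The gradient of the kernel of $\cT$ is bounded by $\eta^{-C}|x|^{-4}$. So $\cT b_j$ is integrable, and its integral vanishes because its Fourier transform tends to zero at the origin. Therefore
\[\Big|\int_U\cT b_j\Big|\le\int_{\R^3\setminus U}|\cT b_j|\le\eta^{-C}\Lambda^{-1/6}m_j.\]
Fix $n$ so large that the first two terms contribute at most $\frac14$ in total.

Third, in the coordinates $\hat P^{-1/2}x$, the operator $\cT$ is a fixed combination of double Riesz transforms applied to $\hat P^{-1/2}X\hat P^{-1/2}$. For $s=1+1/\ell$ the Calder\'on-Zygmund theorem therefore gives $\|\cT X\|_{L^s}\le C\ell\,\||X|_P\|_{L^s}$, with $C$ independent of $P$. We have $|X|_P\le C\eta^{-3}\Lambda$ and $\||X|_P\|_{L^1}\le D+2\eta$. Since $\eta^{-1/\ell}=e$, interpolation yields
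\[\int_U|\cT X|\le\|\cT X\|_{L^s}\le C\ell(D+2\eta).\]
Thus $\frac12\le C\ell(D+2\eta)$, which proves \eqref{spread} for small $\eta$.

\medskip
\noindent\emph{Step 3: Increment.}
The function $s^2/(1+s)$ is convex and increasing for $s\ge0$. By Lemma \ref{lem-convex}, Jensen's inequality and \eqref{spread}, there is a $c_1>0$ with
\[\sum_{j\ge0}m_j\Psi(P_j)\ge(1+2c_1\ell^{-2})\phi.\]
Put $\phi'=(1+c_1\ell^{-2})\phi$. Since $\Psi(P_j)\le1$, the indices with $\Psi(P_j)\ge\phi'$ have total mass at least $c_1\ell^{-2}\eta^3$. Moreover,
\[\sum_{j\ge1}r_j\int|\dv S_j|\le C+\eta^{-4}\sup_jr_j\le C.\]
So the indices with $r_j\int|\dv S_j|>\eta^{-4}m_j$ have total mass at most $C\eta^4$. It follows that the set $\mathcal G$ of those $j\ge1$ for which $S_j$ has level $\phi'$ in $B^j$ has total mass at least $\eta^4$. By bounded overlap,
\[\int\tau^q\ge c\sum_{j\in\mathcal G}\int(\tr S_j)^q\ge c\,Q(\phi')\sum_{j\in\mathcal G}m_j\Big(\frac{r_j^3}{m_j}\Big)^{1-q}\ge\frac{c\,\eta^4}\Lambda\,Q(\phi').\]
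This proves \eqref{incr} and the theorem. \qed

\section{Decay estimates for the connection}\label{s:conn}
In this section $(A,u)$ satisfies \eqref{hyp}. By H\"older's inequality we may assume $p<2$. Constants $C$ depend only on $G$, $N$ and $V$. Constants $K$ may also depend on the field, on $p$ and on the exponent $\sigma$.

\subsection{Energy bounds}
\begin{prop}\label{prop-energy}
There is an $r_0=e^{-t_0}<1$ such that
\[\int_{B_{r_0}}|\n_Au|^2dx<\infty,\qquad\int_{t_0}^\infty\|E\|^2dt<\infty,\qquad\sup_{t\ge t_0}\int_t^{t+1}\|\bF\|^2<\infty.\]
\end{prop}
\begin{proof}
Let $r_i\to0$ be radii along which the integral in \eqref{hyp} is bounded. Put
\[e_F(r)=\int_{B_{r_0}\setminus B_r}|F_A|^2dx,\qquad e_u(r)=\int_{B_{r_0}\setminus B_r}|\n_Au|^2dx.\]

\noindent\emph{Step 1: The energy is balanced by negative stress.}
Add the identities \eqref{poh} for $S_F$ and $S_u$, with $R=r_0$. By \eqref{div}, the divergence terms are at most $Cr_0(e_F+e_u+1)$. For small $r_0$ they can be absorbed, and
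\[e_F(r)\le-4r\int_{\p B_r}S_F(\nu,\nu)+2r\int_{\p B_r}|\n_Au|^2+K.\]
Pull $A$ back by $x\mapsto r_ix$, and let $F$ and $S$ be the curvature and stress tensor of the result. Put $y(\rho)=r_ie_F(r_i\rho)$. For large $i$ and $\frac12\le\rho\le1$ we have
\begin{equation}\label{flux}
y'(\rho)=-\int_{\p B_\rho}|F|^2,\qquad y(\rho)\le-4\rho\int_{\p B_\rho}S(\nu,\nu)+g(\rho),
\end{equation}
where $g\ge0$ and $\int_{1/2}^1g\le1$. Also $\int_{\Omega_1}|F|^p\le K$ and
\[\int_{\Omega_1}|D^*F|^2\le Cr_i^3\int_{\Omega_{r_i}}|\n_Au|^2\le1.\]

\medskip
\noindent\emph{Step 2: $y(\frac34)$ is bounded independently of $i$.}
Suppose that $y(\frac34)$ is large. As in Borel's growth lemma, there is a $\rho\in[\frac58,\frac34]$ such that
\[y(\rho-\delta)\le2M,\qquad\text{where }M=y(\rho)\ge y(\tfrac34),\quad\delta=(\log M)^{-2}.\]
Indeed, start from $\rho=\frac34$, and replace $\rho$ by $\rho-\delta$ as long as the inequality fails. Each step doubles $y$, so the total displacement is at most $\sum_{j\ge0}(\log y(\frac34)+j\log2)^{-2}<\frac18$. The process stops because $y$ is bounded on $[\frac12,1]$.

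The shell $\{\rho-\delta<|x|<\rho\}$ has $\int|F|^2\le M$. Take $\chi\in C_c^\infty(\rho-\delta,\rho)$ with $0\le\chi\le1$, $\int\chi\ge\delta/2$ and $|\chi'|\le C/\delta$. Integrating \eqref{flux} against $\chi$ gives
\[\int|x|\chi(|x|)S(\nu,\nu)\,dx\le-c\,\delta M.\]
Take a partition of unity on $\Sp$ by at most $C\delta^{-4}$ functions $\chi_l$, supported in caps of radius $\delta^2$ with centers $v_l$, and with $|\n\chi_l|\le C\delta^{-2}$. Replacing $\nu$ by $v_l$ on each cap changes the last integral by at most $C\delta^2M$. So for some $l$ the field $\tilde S=|x|\chi(|x|)\chi_l(\nu)S$ satisfies
\[\lambda_1\Big(\int\tilde S\Big)\le-c\,\delta^5M,\qquad c\,\delta^5M\le\int\tr\tilde S\le M,\qquad\int|\dv\tilde S|\le C\delta^{-2}M.\]
Theorem \ref{thm-stress} applies with $r=1$, $\eta=\delta^8$ and $q=p/2$. It gives
\[K\ge\int_{\Omega_1}|F|^p\ge M^{p/2}\exp\big(-C(\log\log M)^4\big).\]
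Hence $M$ is bounded.

\medskip
\noindent\emph{Step 3: Conclusion.}
By Step 2 and \eqref{hyp}, there are $s_i=e^{-t_i}\in[\frac34r_i,r_i]$ with
\[\int_{\p B_{s_i}}\big(s_i^2|F_A|^2+s_i|\n_Au|^2\big)\le K.\]
In particular $H(t_i)\le K$. Let
\[Y_i=\int_{t_0}^{t_i}\|E\|^2dt=\int_{B_{r_0}\setminus B_{s_i}}|x||\iota_\nu F_A|^2dx.\]
From \eqref{ham} we get $Y_i\le K+Cr_0^3e_u(s_i)$. From \eqref{poh} and \eqref{div} for $S_u$ we get $e_u(s_i)\le K+Cr_0Y_i$. If $r_0$ was chosen small, both $Y_i$ and $e_u(s_i)$ are bounded. This proves the first two claims. Then $\dot H$ is integrable, so $H$ is bounded, and the third claim follows from $\|\bF\|^2=2H+\|E\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-dirac}}
Fix $0<\sigma<\frac12$, and write $Z_l(t)=[t-l,t+l]\times\Sp$. By Proposition \ref{prop-energy}, $\|J\|_{L^2(Z_2(t))}\le Ke^{-3t/2}$ for large $t$.

\medskip
\noindent\emph{Step 1: Decay of $E$.}
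Pair \eqref{lin} with $\chi^2E$, where $\chi(t)$ is a cutoff function, and integrate the terms containing $J$ by parts. The curvature term is at most $C\|\bF\|_{L^2(Z_2(t))}\|\chi E\|_{L^4}^2$. It can be absorbed by the Kato and Sobolev inequalities, because $4<6$. We obtain
\begin{equation}\label{cacc}
\|\dot E\|_{L^2(Z_1(t))}+\|\bn E\|_{L^2(Z_1(t))}\le K\big(\|E\|_{L^2(Z_2(t))}+e^{-3t/2}\big).
\end{equation}

Let $m(t)=\|E\|_{L^2(Z_1(t))}$, which tends to zero. Suppose that $e^{\sigma t}m(t)$ is unbounded, and take $t_i$ from Lemma \ref{lem-pick}. By Lemma \ref{lem-cpt}, the translates $A(t_i+\cdot)$ subconverge modulo gauge to a solution with $E=0$, that is, to some $A_\xi$. In the same gauges, $E(t_i+\cdot)/m(t_i)$ is bounded in $W^{1,2}_{loc}$ by \eqref{cacc}. So it subconverges weakly in $W^{1,2}_{loc}$, and strongly in $L^4_{loc}$, to a limit $v$. Since $e^{-3t_i/2}/m(t_i)\to0$, the covariant equation \eqref{lin} passes to the limit, and
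\[\ddot v+\dot v=\cH_\xi v,\qquad\|v\|_{L^2(Z_1(0))}=1,\qquad\|v\|_{L^2(Z_1(s))}\le\max(1,e^{-\sigma s}).\]
Each coefficient of $v$ in an eigenbasis of $\cH_\xi$ is a combination of two functions $e^{\mu s}$, where $\mu^2+\mu$ is the eigenvalue. By Lemma \ref{lem-spec}, either $\mu>0$ or $\operatorname{Re}\mu\le-\frac12$. The growth bound excludes both cases. Thus $v=0$, a contradiction. We conclude that $m(t)\le Ke^{-\sigma t}$.

\medskip
\noindent\emph{Step 2: Convergence of $A$.}
By Step 1, \eqref{cacc} and Lemma \ref{lem-path},
\[\int_t^\infty\|E\|_{W^{1,2}(\Sp)}\le Ke^{-\sigma t}.\]
So $A(t)$ converges in $W^{1,2}(\Sp)$ at this rate. By \eqref{cyl}, the limit is a weak YM connection on $\Sp$. It is therefore equivalent to some $A_\xi$ by a gauge transformation of class $W^{2,2}$. Together with the decay of $E$, this gives \eqref{rate}. Two radial gauges differ by a transformation independent of $t$, so the conjugacy class of $\xi$ is unique.

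\medskip
\noindent\emph{Step 3: The Higgs density.}
We have $\int_{B_\rho}|x|^2|\iota_\nu F_A|^2\le K\rho^{1+2\sigma}$ by Step 1. Since the Higgs energy is finite, the inner boundary term of \eqref{poh} for $S_u$ tends to zero along a sequence of radii. Hence \eqref{mono} holds at $y=0$, and \eqref{div} gives
\[\p_\rho\vartheta(0,\rho)\ge\frac2\rho\int_{\p B_\rho}|\n_Au(\nu)|^2-K\rho^{\sigma-1}\sqrt{\vartheta(0,\rho)}.\]
So $\sqrt{\vartheta(0,\rho)}+K\rho^\sigma$ is nondecreasing for a suitable $K$. Thus $\Theta$ exists and is finite. Integrating once more, we also obtain
\begin{equation}\label{udot}
\int_{t_0}^\infty\|\dot u\|^2dt<\infty.
\end{equation}
This completes the proof. \qed

\medskip
Corollary \ref{cor-density} follows at once. If the lower limit there is finite, then \eqref{hyp} holds with $p=1$, and $\int_{B_r}|F_{A_\xi}|=2\pi|\xi|r$.

\section{Decay of the Higgs field and removability}\label{s:higgs}
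\begin{proof}[Proof of Theorem \ref{thm-higgs}]
Assume $\Theta<\ep$. Constants $C_\xi$ may depend on $\xi$ but not on the field. The estimates below hold once $|x|$ is small enough. Write $Du=(\dot u,\bn u)$, so that $|Du|=|x||\n_Au|$, and put $m(t)=\|Du\|_{L^2(Z_1(t))}$.

\medskip
\noindent\emph{Step 1: Pointwise bounds.}
By \eqref{rate}, the $L^2$ norm of $1+|F_A|$ on $B_{|x|/2}(x)$ is at most $C_\xi|x|^{-1/2}$. Let $R=\eta|x|$ with $\eta\le\frac14$, and let $y\in B_R(x)$. By \eqref{mono} and \eqref{div},
\[\p_\rho\sqrt{\vartheta(y,\rho)}\ge-C_\xi(\rho|x|)^{-1/2}\qquad\text{for }\rho\le R.\]
Also $\vartheta(y,R)\le2\ep/\eta$. So for $\rho\le R$,
\[\sqrt{\vartheta(y,\rho)}\le\sqrt{2\ep/\eta}+C_\xi\sqrt\eta,\qquad\frac1\rho\int_{B_\rho(y)}|F_A|\le C_\xi\sqrt\eta.\]
Choose first $\eta$ and then $\ep$ small, depending on $\xi$. Lemma \ref{lem-cs}(2) on $B_R(x)$ gives
\begin{equation}\label{ptwise}
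|x|^2\big(|\n_Au|^2+|F_A|\big)\le C_\xi.
\end{equation}
Lemma \ref{lem-cs}(1) and the mean value inequality then give
\begin{equation}\label{mean}
\sup_{\Sp}|Du(t)|\le C_\xi m(t)\le C_\xi\sqrt\ep.
\end{equation}

\medskip
\noindent\emph{Step 2: $m(t)\to0$.}
Embed $N$ isometrically and equivariantly in an orthogonal representation of $G$ \cite{MS}, so that $u$ is a bounded section of a vector bundle. Let $\mathcal L=\p_t^2-\p_t-\n_\xi^*\n_\xi$. In the gauge of Theorem \ref{thm-dirac}, the second equation of \eqref{ymh} and \eqref{rate} give, for any $\sigma<\frac12$,
\begin{equation}\label{Lu}
\|\mathcal Lu\|\le C\sup_{\Sp}|Du|\,\|Du\|+Ke^{-\sigma t},\qquad\|\bn u-\n_\xi u\|\le Ke^{-\sigma t}.
\end{equation}
Let $\Pi$ be the $L^2$ projection onto $\n_\xi$-parallel sections. By Lemma \ref{lem-spec}, $\|u-\Pi u\|\le\sqrt2\|\n_\xi u\|$. Pair $\mathcal Lu$ with $\chi^2(u-\Pi u)$, where $\chi$ is a fixed cutoff function translated to time $t$. By \eqref{udot}, \eqref{mean} and \eqref{Lu},
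\[\int\chi^2\|\n_\xi u\|^2\le C_\xi\sqrt\ep\int\chi^2\|\n_\xi u\|^2+o(1)\qquad\text{as }t\to\infty.\]
For small $\ep=\ep_\xi$ this gives $m(t)\to0$.

\medskip
\noindent\emph{Step 3: The rate.}
Let $0<\gamma<\frac{\sqrt3-1}2<\sigma<\frac12$. Suppose that $e^{\gamma t}m(t)$ is unbounded. Take $t_i$ from Lemma \ref{lem-pick} with exponent $\gamma$, and set
\[v_i=\frac{u(t_i+\cdot)-\Pi u(t_i)}{m(t_i)}.\]
Then $v_i$ is bounded in $W^{1,2}_{loc}$, and $\mathcal Lv_i\to0$ in $L^2_{loc}$ by \eqref{mean} and \eqref{Lu}. So a subsequence converges strongly in $W^{1,2}_{loc}$ to a solution of $\mathcal Lv=0$. The norm of $(\dot v,\n_\xi v)$ in $L^2(Z_1(s))$ equals $1$ at $s=0$ and is at most $\max(1,e^{-\gamma s})$.

By Lemma \ref{lem-spec}, the modes $e^{\mu s}$ of $\mathcal L$ have $\mu\ge1$ or $\mu\le-\frac{\sqrt3-1}2$, except for the parallel sections independent of $s$. So $v$ is such a section, a contradiction. By \eqref{mean}, $|Du|=O(e^{-\gamma t})$. Hence $u(t)$ converges uniformly, and its limit is parallel.

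\medskip
\noindent\emph{Step 4: Removability.}
Suppose in addition that $\xi=0$, so that the bundle is trivial. Let $f=|\n_Au|^2+|F_A|$. Then $r^{-1}\int_{B_r}f\to0$. By \eqref{ptwise}, Lemma \ref{lem-cs}(1) and the mean value inequality, $|x|^2f\to0$. Since $\int_{B_\rho(y)}|x|^{-2}dx\le4\pi\rho$ for every ball, \eqref{morrey} holds for small $R$. So the singularity is removable by Lemma \ref{lem-cs}(3). Conversely, a removable singularity has $\xi=0$ and $\Theta=0$.
\end{proof}

\section{Cascades of Dirac monopoles}\label{s:cascade}
In this section $G=SU(2)$, identified with the unit quaternions. A \emph{solution} is a smooth solution of \eqref{cyl} with $J=0$. Along a solution $\dot H=\|E\|^2$. On the $k$-th Dirac monopole,
\[|\bF|=k/2,\qquad H=h_k:=\pi k^2/2.\]
Note that $h_{k+1}-h_k>1$. A bound for $|H|$ on an interval gives local $L^2$ bounds for $E$ and $\bF$. By Lemma \ref{lem-cpt}, such solutions are smoothly compact in the interior, modulo gauge.

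We call a connection on $\Sp$ \emph{transitional} if $|\bF|=\frac14$ at some point. No Dirac monopole is transitional. The key step is the following existence result.

\begin{prop}\label{prop-exist}
Let $I=[T_0,T]$ with $T_0<T$, and let $t_1,\dots,t_n\in I$. There is a solution on $I\times\Sp$ such that $0\le H\le h_n+1$ and $A(t_k)$ is transitional for $k=1,\dots,n$.
\end{prop}

\subsection{A cycle of boundary data}
Let $Z=(\Sp)^{2n}$, where $\Sp$ is viewed as the unit imaginary quaternions. For $z=(z_1,\dots,z_{2n})\in Z$, the formula
\[g_z(\varphi)=e^{\varphi z_1/2}\cdots e^{\varphi z_{2n}/2},\qquad0\le\varphi\le2\pi,\]
defines a smooth loop in $SU(2)$ with $|g_z'|\le n$. Let $W\to Z\times\Sp$ be the rank two $SU(2)$-bundle with clutching function $g_z$. Choose $\beta(\theta)$ equal to $0$ near $0$ and to $1$ near $\pi$. Then $A_z=\beta\,g_z^{-1}dg_z$ defines a smooth family of connections on the bundles $W_z\to\Sp$, and
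\[\tfrac12\|F_{A_z}\|^2\le\pi n^2\int_0^\pi\frac{\beta'^2}{\sin\theta}\,d\theta.\]
The infimum of the last integral is $\frac12$. We fix $\beta$ so that
\begin{equation}\label{top}
\tfrac12\|F_{A_z}\|^2\le h_n+1\qquad\text{for all }z\in Z.
\end{equation}

We use rational cohomology, and let $\varpi$ be the integral generator of $H^2(\Sp)$. As $W$ is trivial on $Z\times\{\text{north pole}\}$, we have $c_2(W)=\alpha\times\varpi$ for some $\alpha\in H^2(Z)$. Up to sign, the value of $\alpha$ on the $j$-th factor of $Z$ is the degree of $(z_j,\varphi)\mapsto g_z(\varphi)$. Reparametrize the factors of $g_z$ so that they move one at a time. This shows that the degree is $\pm1$, because $e^{\varphi z_j/2}$ covers $SU(2)$ once. Therefore
\begin{equation}\label{cup}
\alpha^{2n}[Z]=\pm(2n)!\ne0.
\end{equation}

\begin{lem}\label{lem-vanish}
Let $M$ be a manifold and $\pi:M\to Z$ a continuous map. Suppose that the bundles $W_{\pi(y)}$, $y\in M$, carry connections which depend continuously on $y$ in $C^1$, and none of which is transitional. Then $\pi^*\alpha^2=0$.
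\end{lem}
\begin{proof}
We may assume that $M$ is connected. Then either $|\bF|<\frac14$ or $|\bF|>\frac14$ on all of $M\times\Sp$.

In the first case, transport a frame from the north pole to the south pole along the meridians. This gives a clutching function for $\pi^*W$ by loops based at $1$, each of length at most $\int_{\Sp}|\bF|<\pi$. These loops avoid $-1$. So $\pi^*W$ is trivial and $\pi^*\alpha=0$.

In the second case, the eigenlines of $*\bF$ split $\pi^*W$ as $L\oplus L^{-1}$. Write $c_1(L)=x+d\varpi$ with $x\in H^2(M)$ and $d\in\mathbb Z$. Then $\pi^*\alpha\times\varpi=-x^2-2d\,x\times\varpi$. Hence $x^2=0$ and $\pi^*\alpha=-2dx$.
\end{proof}

\subsection{A boundary value problem}
We look for solutions with
\begin{equation}\label{bc}
A(T)=A_z,\qquad E(T_0)=0.
\end{equation}
For these, $H(T_0)\ge0$ and $H(T)\le\frac12\|F_{A_z}\|^2$. Since $H$ is nondecreasing,
\begin{equation}\label{Hbound}
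0\le H\le\tfrac12\|F_{A_z}\|^2\quad\text{on }I.
\end{equation}

Equation \eqref{cyl} is not elliptic, but it is equivalent to an elliptic system. Write $A(t)=A_z+a(t)$, and let $d_z$, $\n_z$ and $\Delta_z=d_z^*d_z+d_zd_z^*$ be the operators of $A_z$. With $\{a,b\}=\sum_i[a_i,b_i]$ we have $\bd^*b=d_z^*b-\{a,b\}$. Put
\[\chi(t)=d_z^*a(t)+\int_t^T\{a,\dot a\},\qquad\text{so that}\quad\dot\chi=\bd^*\dot a,\]
and consider
\begin{equation}\label{mod}
\ddot a+\dot a=\bd^*\bF+\bd\chi,\qquad a(T)=0,\quad\dot a(T_0)=0.
\end{equation}
A solution of \eqref{cyl} and \eqref{bc} has $\chi=0$, so it solves \eqref{mod}. Conversely, let $a$ be a smooth solution of \eqref{mod}. Applying $\bd^*$ gives $\ddot\chi+\dot\chi=\bd^*\bd\chi$, with $\chi(T)=0$ and $\dot\chi(T_0)=0$. Pairing with $e^t\chi$ shows that $\chi=0$.

The term $\int_t^T\{a,\n_z\dot a\}$ in $\bd\chi$ can be integrated by parts in $t$. Then \eqref{mod} takes the form $(\p_t^2+\p_t-\Delta_z)a=\mathcal N(z,a)$, where
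\begin{multline*}
\mathcal N(z,a)=d_z^*F_{A_z}+F_{A_z}\#a+a\#\n_za+a\#a\#a\\
+a\#\int_t^Ta\#\dot a+\int_t^T\n_za\#\dot a
\end{multline*}
and $\#$ denotes bilinear contractions. Only first derivatives of $a$ occur in $\mathcal N$. The operator on the left is elliptic, and it is invertible under the boundary conditions of \eqref{mod} because $\Delta_z\ge0$.

Let $\mathcal X\to Z$ be the Banach bundle of all $a$ of class $C^1$ on $I\times\Sp$. By $W^{2,4}$ estimates,
\[\mathcal K(z,a)=(\p_t^2+\p_t-\Delta_z)^{-1}\mathcal N(z,a)\]
is a continuous fiber-preserving map of $\mathcal X$, which is compact on bounded sets. Its fixed points are smooth by Schauder theory. They are exactly the solutions satisfying \eqref{bc}.

\begin{lem}\label{lem-degree}
The fixed point set of $\mathcal K$ is compact, and its Leray-Schauder index on each fiber is one.
\end{lem}
\begin{proof}
We prove a $C^1$ bound for $a$ which is uniform over any compact smooth family of boundary data. Let $\mathbf F=(E,\bF)$. By \eqref{Hbound}, $\|\mathbf F\|_{L^2(I\times\Sp)}$ and $\|E(T)\|$ are bounded. By \eqref{cyl} and \eqref{weitz},
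\[\frac d{dt}\<E,\bd^*\bF\>=\|\bd^*\bF\|^2-\<E,\bd^*\bF\>+\|\bd E\|^2+\<\cR E,E\>.\]
Integrate this over $I$. The boundary term vanishes at $T_0$ and is bounded at $T$. We have
\[\dot E=\bd^*\bF-E,\qquad\p_t\bF=\bd E,\qquad|\bn\bF|=|\bd^*\bF|,\qquad\bd^*E=0.\]
Together with \eqref{weitz} and the Sobolev inequality, these control the full covariant derivative:
\[\|\n\mathbf F\|_{L^2}^2\le C+C\|\mathbf F\|_{L^3}^3\le C+C\|\n\mathbf F\|_{L^2}^{3/2}.\]
So $\|\n\mathbf F\|_{L^2}$ is bounded. By Lemma \ref{lem-path}, $\dot a$ is bounded in $L^2(I;W^{1,2}(\Sp))$ and $a$ in $L^\infty(I;W^{1,2}(\Sp))$.

It follows that $\mathcal N$ is bounded in $L^s$ for $s<2$, and hence $a$ is bounded in $W^{2,s}$ for $s<2$. Repeating this step gives the same bound for $s<3$, and then for all $s<\infty$. This proves the $C^1$ bound and compactness.

To compute the index, fix $z$, trivialize $W_z$, and deform $A_z$ linearly to the trivial connection. The bound holds throughout, so the index does not change. At the end \eqref{Hbound} gives $E=0$, so $a=0$ is the only fixed point. There $\mathcal N$ vanishes to second order, and the index is one.
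\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-exist}]
Let $O_k\subset\mathcal X$ be the open set where $A_z+a(t_k)$ is not transitional. By \eqref{top} and \eqref{Hbound}, it suffices to find a fixed point of $\mathcal K$ outside $O=O_1\cup\dots\cup O_n$. Suppose there is none.

We claim that there are a closed oriented manifold $M$ of dimension $4n$ and a map $M\to O$ whose projection $\pi:M\to Z$ has degree one. This is the fixed point transfer of Dold \cite{D}, and we recall the argument. A partition of unity exhibits $\mathcal X$ as a fiberwise retract of a trivial Banach bundle $Z\times X$. Composing with the retraction, we may assume $\mathcal X=Z\times X$. Take a closed ball $B\subset X$ whose interior contains all fixed points. Then $\|a-\mathcal K(z,a)\|_X\ge\ep>0$ on $(Z\times B)\setminus O$ and on $Z\times\p B$. Approximate $\mathcal K$ within $\ep/2$ by a map $\mathcal K_0$ with values in a finite-dimensional subspace $X_0$, smooth on $Z\times(B\cap X_0)$. Let $M\subset Z\times(B\cap X_0)$ be the preimage of a small regular value of $a-\mathcal K_0(z,a)$. Then $M\subset O$, and the degree of $\pi$ is the index in Lemma \ref{lem-degree}.

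The preimages of $O_1,\dots,O_n$ form an open cover of $M$. By Lemma \ref{lem-vanish}, $\pi^*\alpha^2$ vanishes on each of them. Hence $\pi^*\alpha^{2n}=0$ on $M$. This contradicts \eqref{cup}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-cascade}}
\begin{lem}\label{lem-step}
For $k\ge1$ and $\eta>0$ there is an $l\ge1$ with the following property. Suppose that a solution on $[-l,l]\times\Sp$ has $0\le H\le h_k+1$, and that $A(0)$ is transitional. Then there are $0\le i<j\le k$ with
\[H(-l)\le h_i+\eta,\qquad H(l)\ge h_j-\eta.\]
\end{lem}
\begin{proof}
Otherwise, take counterexamples with $l\to\infty$. A subsequence converges smoothly to a solution on $\R\times\Sp$ with $0\le H\le h_k+1$ and $A(0)$ transitional. It has $\int_\R\|E\|^2<\infty$, so its translates subconverge to Dirac monopoles at both ends. Thus $H(-\infty)=h_i$ and $H(+\infty)=h_j$ with $i\le j\le k$. If $i=j$, then $E=0$ and $A(0)$ is a Dirac monopole, which is impossible. So $i<j$. For some $s$ the limit has $H(-s)<h_i+\eta$ and $H(s)>h_j-\eta$. The same then holds far along the subsequence. As $H$ is nondecreasing, this is a contradiction.
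\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cascade}]
By compactness, there is a decreasing sequence $\eta_k\in(0,\frac12)$ such that every solution on $[-1,1]\times\Sp$ with $|H-h_k|\le\eta_k$ has $\big||\mathbf F|-k/2\big|\le\delta_k$ at $t=0$. There is also a $C_k$ such that $0\le H\le h_k+1$ on $[-1,1]$ implies $|\mathbf F|\le C_k$ at $t=0$. Let $l_k$ be given by Lemma \ref{lem-step} for $k$ and $\eta_k$, and put $L_k=l_k+1$.

Fix $n$, and apply Proposition \ref{prop-exist} to $t_1,\dots,t_n$ on $I=[t_1-l_1-n,\,t_n+l_n]$.

We first count downwards. We have $H(t_n+l_n)\le h_n+1$. If $H(t_k+l_k)\le h_k+1$, then Lemma \ref{lem-step} applies at $t_k$ and gives
\begin{equation}\label{upper}
H(t_k-l_k)\le h_{k-1}+\eta_k.
\end{equation}
For $k\ge2$ this implies $H(t_{k-1}+l_{k-1})\le h_{k-1}+1$. So the lemma applies at every $t_k$ with $k\le n$, and \eqref{upper} holds for all these $k$.

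Next we count upwards, and claim that
\begin{equation}\label{lower}
H(t_k+l_k)\ge h_k-\eta_k.
\end{equation}
For $k=1$ this is Lemma \ref{lem-step}. If it holds for $k-1$, then the index $i$ given by the lemma at $t_k$ has $h_i>h_{k-1}-1$. So $i=k-1$ and $j=k$, which proves \eqref{lower}.

We have shown that $0\le H\le h_k+1$ for $t\le t_k+1$ and $k\le n$, and that
\[|H-h_k|\le\eta_k\quad\text{on }[t_k+l_k,\,t_{k+1}-l_{k+1}]\quad\text{for }k<n.\]
These bounds do not depend on $n$. Letting $n\to\infty$, we obtain a solution on $\R\times\Sp$ which satisfies them for all $k$. It is a YM connection on $\R^3\setminus\{0\}$ with $|x|^2|F_A|=|\mathbf F|$. Properties (1) and (2) follow from the choice of $C_k$ and $\eta_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-slow}]
There is a homomorphism $SU(2)\to G$ with finite kernel. It takes YM connections to YM connections and multiplies $|F_A|$ by a constant. So we may assume $G=SU(2)$. Take $\delta_k=1$, and choose $t_k$ with $t_{k+1}-t_k\ge L_k+L_{k+1}+1$ and so large that $\omega(e^{-t})\ge C_{k+1}$ for $t\ge t_k$. By (1), $|x|^2|F_A|\le\omega(|x|)$ for $t\ge t_1$. By (2), $r\int_{\Omega_r}|F_A|^2$ is unbounded as $r\to0$, so $A$ is not asymptotic to a Dirac monopole.
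\end{proof}

\end{document}
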